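\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\rD}{\mathrm D}
\newcommand{\rT}{\mathrm T}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\st}{\langle\,\cdot\,\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf On the steady state of open interacting systems:\\ a proof without trees}
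\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.}
We give a short, self-contained proof of the theorem of Cornean, Moldoveanu and Pillet on the
relaxation of a weakly interacting fermionic sample, coupled to free leads, to a non-equilibrium
steady state. Under their hypotheses we obtain the existence and completeness of the M\o ller
morphism, convergence from every normal initial state, and absolute convergence of the Dyson series
up to infinite time. Earlier proofs of the last fact expand the multiple commutators into diagrams
or trees. We observe that the sum to be estimated is a submultiplicative function of the observable.
It therefore suffices to bound it on a single creation operator, and this is done by induction on
the order of the expansion.
\end{quote}

\section{Introduction and motivation}

A finite sample of interacting fermions attached to infinite leads is expected to forget its initial
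state and to settle into a non-equilibrium steady state (NESS). Without interaction this is a
question of one-particle scattering theory \cite{AJPP2,Ne}. With interaction one can turn to the
scattering theory of $C^\ast$-dynamical systems, following Hepp \cite{He}, Robinson \cite{Ro} and
Ruelle \cite{Ru}; see \cite[Section~11.1]{DJP} for a recent account. Cornean, Moldoveanu and Pillet
\cite{CMP} used this approach to treat two ways of driving the system at once:
\begin{enumerate}[(i)]
\item the {\sl partitioning} scenario, where leads at different temperatures and chemical potentials
are connected to the sample;
\item the {\sl partition-free} scenario, where a bias is applied to a connected system in equilibrium.
\end{enumerate}
Their main result, \cite[Theorem~3.1]{CMP}, assumes that the one-particle Hamiltonian has no
eigenvalue or real resonance and that the interaction $\xi W$ is weak. It asserts that the M\o ller
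morphism is an isomorphism onto the algebra of the leads, that the NESS exists, and that the NESS is
given by a convergent power series in $\xi$.

The difficulty lies in the estimate
\begin{equation}
\sum_{n\ge1}|\xi|^n\int\limits_{0\le s_1\le\cdots\le s_n}
\left\|[\tau_H^{-s_n}(W),[\cdots,[\tau_H^{-s_1}(W),A]\cdots]]\right\|\dd s_1\cdots\dd s_n<\infty,
\label{goal}
\end{equation}
where $\tau_H$ is the non-interacting dynamics. Once expanded, the $n$-fold commutator has
factorially many terms, and the domain of integration is unbounded. Estimates of this kind go back
to Botvich and Malyshev \cite{BM} and were applied to transport by Fr\"ohlich, Merkli and Ueltschi
\cite{FMU}. The most efficient proof known to us is the one on which \cite{CMP} relies. There,
Jak\v si\'c, Ogata and Pillet \cite{JOP} expand the commutators into monomials and dominate
\eqref{goal} by a sum of integrals labeled by rooted trees. That sum is evaluated by a theorem of
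Botvich, Gu\c t\u a and Maassen \cite{MGB,BMa}, whose proof groups the trees into isomorphism classes,
counts their automorphisms, packs the integrals of each class into one, and sums over the classes by
a Galton--Watson argument.

In this paper we prove \eqref{goal} without expanding the multiple commutators into monomials.
Include the term $\|A\|$ in the left-hand side and regard the result as a norm of $A$. By the Leibniz
rule this norm is submultiplicative. If $A$ is a creation operator, one commutator with $W$ turns it
into a fixed polynomial in the fields of the sample, with coefficients that are integrable in time.
These two facts give a closed inequality for the norms of the fields of the sample. The whole
argument is Lemma~\ref{dyson} below.

Two other steps become shorter. We need only the integrability of matrix elements of the one-particle
propagator, so the Hausdorff--Young inequality replaces the weighted Jensen--Kato estimates \cite{JK}
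used in \cite{CMP}. Completeness follows from one application of Cook's method \cite{Co} to the
fields of the leads, in which $W$ drops out. The Kato--Rosenblum theorem is thus not needed.

The inequality we arrive at has the same form as the fixed point condition of \cite{BMa}. Our
contribution is to derive it directly for the commutators. The ingredients are classical: Cauchy's
method of majorants, the shuffle identity for iterated integrals \cite{Ch}, and the computation which
shows that the analytic elements of a derivation form an algebra. Our use of the Hausdorff--Young
inequality is borrowed from the theory of absolutely convergent Fourier series
\cite[Chapter~VI]{Zy}. The Schur complement formula, the factorization of the M\o ller morphism and
the appeal to mixing in the leads are used as in \cite{CMP}.

Section~\ref{model} describes the model and Section~\ref{results} states the results. The proofs,
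which quote only textbook facts, occupy Section~\ref{proofs}. Section~\ref{conclusions} discusses the
scope of the method.

\section{The model}\label{model}

The model is that of \cite{CMP}. The bias $\bv=(v_1,\ldots,v_m)\in\rr^m$ is arbitrary but fixed, and
we suppress it from the notation.

\subsection{The one-particle setup}

The sample is a finite set $\cS$, and each of the $m$ leads is a copy of $\nn=\{0,1,\ldots\}$. Put
$$
\fh=\fh_\cS\oplus\fh_\cR,\qquad\fh_\cS=\ell^2(\cS),\qquad\fh_\cR=\bigoplus_{j=1}^m\ell^2(\nn).
$$
We write $\delta_x$ for the basis vector at the site $x$, $0_j$ for the first site of lead $j$, and
$1_\cS$, $1_j$ for the projections onto the sample and onto lead $j$. Inner products are linear in
the second argument. On lead $j$ let
$$
(h_j\psi)(x)=-c\,(\psi(x-1)+\psi(x+1)),\qquad\psi(-1)=0,
$$
where $c>0$. Given a self-adjoint operator $h_\cS$ on $\fh_\cS$, unit vectors $\phi_j\in\fh_\cS$ and
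real numbers $d_j$, define
$$
h_\cR=\bigoplus_{j=1}^m(h_j+v_j),\qquad h_\rD=h_\cS\oplus h_\cR,\qquad
h_\rT=\sum_{j=1}^md_j\left(|\delta_{0_j}\rangle\langle\phi_j|+|\phi_j\rangle\langle\delta_{0_j}|\right).
$$
The coupled Hamiltonian is $h=h_\rD+h_\rT$. All these operators are bounded, and $h_\rT$ has finitely
many non-zero matrix elements.

\subsection{The many-body setup}

Let $a^\ast(f)$ and $a(f)$ be the creation and annihilation operators on the fermionic Fock space over
$\fh$, and let $a^\#$ denote either of them; see \cite{BR}. The map $f\mapsto a^\ast(f)$ is linear and
isometric. We set $a_x=a(\delta_x)$. For a closed subspace $\mathfrak g\subset\fh$, $\CAR(\mathfrak g)$
is the $C^\ast$-algebra generated by the $a(f)$ with $f\in\mathfrak g$. An isometry $u$ between two such
subspaces induces an isometric $\ast$-morphism $\gamma_u$ with $\gamma_u(a^\#(f))=a^\#(uf)$.

The interaction $W$ is any self-adjoint element of $\CAR(\fh_\cS)$ which is gauge-invariant, i.e.,
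commutes with the number operator. This includes the interactions of \cite{CMP}, which are
\begin{equation}
W=\sum_{X\subset\cS,\ |X|\ge2}\Phi(X)\prod_{x\in X}a_x^\ast a_x,\qquad-1\le\Phi(X)\le1.
\label{density}
\end{equation}
Since $W$ is even, it commutes with $a^\#(g)$ for $g\in\fh_\cR$. Hence, for all $f\in\fh$,
\begin{equation}
[W,a^\ast(f)]=\sum_{x\in\cS}\langle\delta_x|f\rangle P_x,\qquad P_x=[W,a_x^\ast]\in\CAR(\fh_\cS).
\label{local}
\end{equation}

Let $H$, $H_\rD$, $H_\rT$ be the second quantizations $\dd\Gamma(\,\cdot\,)$ of $h$, $h_\rD$, $h_\rT$,
and let $K=H+\xi W$ with $\xi\in\rr$. These operators preserve each $n$-particle sector and are bounded
there, so no domain questions arise. The interacting dynamics on $\CAR(\fh)$ is
$\tau_K^t(A)=\e^{\ii tK}A\e^{-\ii tK}$. In the same way $H$ and $H_\rD$ generate $\tau_H$ and
$\tau_\rD$. The restriction of $\tau_\rD^t$ to $\CAR(\fh_\cR)$ is $\tau_\cR^t=\gamma_{\e^{\ii th_\cR}}$.

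Introduce the bounded $\ast$-derivations
$$
D_sA=\ii[\tau_H^{-s}(W),A]
$$
and the sets $\Delta_n=\{s\in\rr^n\,|\,0\le s_1\le\cdots\le s_n\}$. The automorphisms
$\eta_t=\tau_H^{-t}\circ\tau_K^t$ satisfy $\partial_t\eta_t=\xi D_t\circ\eta_t$. Since
$\|D_t\|\le2\|W\|$, iteration gives, for finite $t\ge0$, the Dyson series
\begin{equation}
\eta_t(A)=A+\sum_{n=1}^\infty\xi^n\int_{\Delta_n\cap\{s_n\le t\}}D_{s_n}\cdots D_{s_1}A\,\dd s.
\label{series}
\end{equation}

\subsection{Non-equilibrium steady states}

For $\bbeta\in\rr_+^m$ and $\bmu\in\rr^m$, let $\st_\cR$ be the gauge-invariant quasi-free state on
$\CAR(\fh)$ with
$$
\langle a^\ast(f)a(g)\rangle_\cR=\langle g|\varrho f\rangle,\qquad
\varrho=\tfrac12 1_\cS\oplus\bigoplus_{j=1}^m\left(1+\e^{\beta_j(h_j-\mu_j)}\right)^{-1}.
$$
Its higher correlations are given by Wick's rule. We call a state {\sl normal} if it is given by a
density matrix in the GNS representation of $\st_\cR$. The gauge-invariant normal states are the
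almost-$(\bbeta,\bmu)$-KMS states of \cite{CMP}; they include the initial states of both scenarios.
If $\langle\tau_K^t(\,\cdot\,)\rangle$ has the same weak-$\ast$ limit as $t\to\infty$ for all such
states $\st$, this limit is the $(\bbeta,\bmu,\bv)$-NESS, denoted by $\st_+$.

The M\o ller operator and the M\o ller morphism are defined by the norm limits
\begin{equation}
\omega f=\lim_{t\to\infty}\e^{-\ii th_\rD}\e^{\ii th}f,\qquad
\varsigma(A)=\lim_{t\to\infty}\tau_\rD^{-t}\circ\tau_K^t(A).
\label{moller}
\end{equation}

\section{Results}\label{results}

The only assumption is the spectral condition $({\rm SP}_\bv)$ of \cite{CMP}.
\begin{quote}
{\bf(SP)} For every $E\in\rr$, the following operator on $\fh_\cS$ is invertible:
$$
h_\cS-E-\lim_{\epsilon\downarrow0}1_\cS h_\rT(h_\cR-E-\ii\epsilon)^{-1}h_\rT1_\cS.
$$
\end{quote}
The limit always exists, by \eqref{green} below. Let $\cD$ be the dense subspace spanned by the vectors
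$\e^{\ii th}\delta_x$, where $t\in\rr$ and $x$ is any site. Let $\cA$ be the algebra of polynomials in
the $a^\#(f)$ with $f\in\cD$.

\subsection{Existence of the NESS}

The following is Theorem~3.1 of \cite{CMP}.

\begin{theorem}\label{main}
Assume {\rm(SP)}. There is $\bar\xi>0$ such that the following hold for $|\xi|\le\bar\xi$.
\begin{enumerate}[{\rm(1)}]
\item The limits \eqref{moller} exist for all $f\in\fh$ and $A\in\CAR(\fh)$, and $\varsigma$ is a
$\ast$-isomorphism of $\CAR(\fh)$ onto $\CAR(\fh_\cR)$.
\item The NESS exists for all $\bbeta\in\rr_+^m$ and $\bmu\in\rr^m$. More precisely, for every normal
state $\st$ and every $A\in\CAR(\fh)$,
$$
\langle A\rangle_+=\lim_{t\to\infty}\langle\tau_K^t(A)\rangle=\langle\varsigma(A)\rangle_\cR.
$$
\item For $A\in\cA$ the estimate \eqref{goal} holds, so that the series \eqref{series} converges
absolutely and uniformly in $t\in[0,\infty]$. With $B_\omega=\gamma_\omega(B)$, the functions
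$$
C_n(A_\omega;s)=\left\langle\ii[\tau_\cR^{-s_n}(W_\omega),\ii[\cdots,
\ii[\tau_\cR^{-s_1}(W_\omega),A_\omega]\cdots]]\right\rangle_\cR
$$
belong to $L^1(\Delta_n)$, and the NESS is given by the absolutely convergent series
\begin{equation}
\langle A\rangle_+=\langle A_\omega\rangle_\cR
+\sum_{n=1}^\infty\xi^n\int_{\Delta_n}C_n(A_\omega;s)\,\dd s.
\label{ness}
\end{equation}
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} The threshold is explicit. Set
$$
\ell(f)=\sum_{x\in\cS}\int_0^\infty|\langle\delta_x|\e^{\ii sh}f\rangle|\,\dd s,\qquad
L=\max_{x\in\cS}\ell(\delta_x)>0.
$$
Lemma~\ref{decay} shows that $\ell$ is finite on $\cD$. Write each $P_x$ as a finite sum
$\sum_k b_{xk}M_{xk}$, where the $M_{xk}$ are products of operators $a_y^\#$ with $y\in\cS$. Choose $p>0$
and define $\bar\xi$ by
\begin{equation}
p\ge\max_{x\in\cS}\sum_k|b_{xk}|\,2^{\deg M_{xk}},\qquad\bar\xi=\frac1{pL}.
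\label{threshold}
\end{equation}
For the interactions \eqref{density} one may take $p=2\cdot5^{|\cS|-1}$.

\medskip
\noindent{\bf Remark 2.} Since $\varsigma\circ\tau_K^t=\tau_\cR^t\circ\varsigma$, the steady state
lesser Green--Keldysh function is
$$
\ii\langle a_y^\ast\tau_K^t(a_x)\rangle_+
=\ii\langle\varsigma(a_y)^\ast\tau_\cR^t(\varsigma(a_x))\rangle_\cR.
$$
Its expansion in $\xi$ follows from \eqref{sigma} below. The other Green--Keldysh functions are
obtained in the same way.

\subsection{Adiabatic schemes}

Our proof of completeness also shows that the NESS is unchanged if the coupling and the bias are turned
on slowly. Let $\chi_1,\chi_2:[0,1]\to[0,1]$ be continuous with $\chi_1(0)=\chi_2(0)=1$, and put
$v_\cR=\sum_jv_j1_j$ and $V=\dd\Gamma(v_\cR)$. Let the system evolve during $[-t,0]$, its Hamiltonian
at time $-s$ being
$$
K_t(s)=H_\rD+\xi W+\chi_1(s/t)H_\rT+(\chi_2(s/t)-1)V.
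$$
The propagator from time $-s$ to time $0$ solves $\partial_sU_t(s)=-\ii U_t(s)K_t(s)$ with $U_t(0)=I$.

\begin{theorem}\label{adiabatic}
Assume {\rm(SP)} and $|\xi|\le\bar\xi$. For every normal state $\st$ and every $A\in\CAR(\fh)$,
$$
\lim_{t\to\infty}\langle U_t(t)^\ast A\,U_t(t)\rangle=\langle A\rangle_+.
$$
\end{theorem}

\noindent{\bf Remark.} The cases $\bv=0$ and $\chi_1\equiv1$ are the two parts of
\cite[Theorem~3.2]{CMP}. As in that paper, we use the dominated convergence argument of Narnhofer and
Thirring \cite{NT}.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

We need three lemmas: integrable decay for one particle, the estimate \eqref{goal}, and mixing in the
leads.

\begin{lemma}\label{decay}
Assume {\rm(SP)}. The matrix elements $\langle\delta_x|\e^{\ii th}\delta_y\rangle$ and
$\langle\delta_x|\e^{\ii th_\cR}\delta_y\rangle$ are integrable functions of $t\in\rr$ which vanish at
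infinity. In particular $\ell$ is finite on $\cD$, and $\e^{\ii th}$ and $\e^{\ii th_\cR}$ tend weakly
to zero as $t\to\infty$, on $\fh$ and $\fh_\cR$ respectively.
\end{lemma}

\begin{proof}
Call a function on the upper half-plane {\sl regular} if it extends continuously to the closed
half-plane, and its restriction to $\rr$ is locally absolutely continuous with derivative in
$L^{3/2}_{\rm loc}(\rr)$. Sums and products of regular functions are regular. So is the reciprocal of a
regular function without zeros in the closed half-plane. For real $b$ the principal square root
$\sqrt{z-b}$ is regular, because $|E-b|^{-3/4}$ is locally integrable. Therefore
$$
\zeta_j(z)=\frac1{2c}\left(v_j-z+\sqrt{z-v_j-2c}\,\sqrt{z-v_j+2c}\right)
$$
is regular. It is the root of $c(\zeta+\zeta^{-1})=v_j-z$ in the unit disk, and the method of images
gives
\begin{equation}
\langle\delta_x|(h_j+v_j-z)^{-1}\delta_y\rangle
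=\frac{\zeta_j^{|x-y|}-\zeta_j^{x+y+2}}{c\,(\zeta_j^{-1}-\zeta_j)}
=\frac1c\sum_{k=0}^{\min(x,y)}\zeta_j^{|x-y|+2k+1}.
\label{green}
\end{equation}
Thus $r(z)=(h_\cR-z)^{-1}$ has regular matrix elements. For ${\rm Im}\,z>0$ the Schur complement formula
reads
$$
(h-z)^{-1}=r(z)+(1-r(z)h_\rT)\,\fm(z)\,(1-h_\rT r(z)),\qquad
\fm(z)=\left(h_\cS-z-1_\cS h_\rT r(z)h_\rT1_\cS\right)^{-1},
$$
where $r(z)$ and $\fm(z)$ are extended by zero to $\fh$. By (SP), the finite matrix inverted in $\fm(z)$
remains invertible on the real axis. By Cramer's rule, $\fm(z)$ has regular matrix elements, and hence
so does $(h-z)^{-1}$.

Let $k$ be $h$ or $h_\cR$, and let $G_{xy}(z)=\langle\delta_x|(k-z)^{-1}\delta_y\rangle$. Since these
functions are continuous up to the real axis, Stone's formula gives
$$
\langle\delta_x|\e^{\ii tk}\delta_y\rangle=\widehat\rho(t)=\int_\rr\e^{\ii tE}\rho(E)\,\dd E,\qquad
\rho(E)=\frac{G_{xy}(E+\ii0)-\overline{G_{yx}(E+\ii0)}}{2\pi\ii}.
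$$
The function $\rho$ has compact support because $k$ is bounded, and it is absolutely continuous with
$\rho'\in L^{3/2}(\rr)$. So $\widehat\rho$ is bounded and vanishes at infinity. By the Hausdorff--Young
inequality \cite[Theorem~IX.8]{RS}, the Fourier transform maps $L^{3/2}(\rr)$ into $L^3(\rr)$, whence
$t\widehat\rho(t)=\ii\,\widehat{\rho'}(t)$ is in $L^3(\rr)$. As $1/t$ is in $L^{3/2}(\{|t|\ge1\})$,
H\"older's inequality gives $\widehat\rho\in L^1(\rr)$.
\end{proof}

The next lemma replaces the tree expansion. For $A\in\CAR(\fh)$ put
$$
\nu_0(A)=\|A\|,\qquad\nu_n(A)=\int_{\Delta_n}\|D_{s_n}\cdots D_{s_1}A\|\,\dd s,\qquad
|A|_N=\sum_{n=0}^N\bar\xi^{\,n}\nu_n(A).
$$
These are seminorms with values in $[0,\infty]$, where $0\cdot\infty=0$. They satisfy
$|A^\ast|_N=|A|_N$ and $|I|_N=1$.

\begin{lemma}\label{dyson}
Assume {\rm(SP)} and let $\bar\xi$ be given by \eqref{threshold}. Then $\sup_N|A|_N<\infty$ for every
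$A\in\cA$.
\end{lemma}

\begin{proof}
{\sl Products.} For $s\in\rr_+^n$ let $D(s)$ be the product of $D_{s_1},\ldots,D_{s_n}$, ordered with
larger times to the left. By symmetry, $\int_{\rr_+^n}\|D(s)A\|\,\dd s=n!\,\nu_n(A)$. The Leibniz rule
gives
$$
D(s)(AB)=\sum_{J\subset\{1,\ldots,n\}}\big(D(s_J)A\big)\big(D(s_{J^c})B\big),\qquad s_J=(s_j)_{j\in J}.
$$
The two factors depend on disjoint sets of variables. So the norm of each of the $\binom nk$ terms with
$|J|=k$ has integral at most $k!\,\nu_k(A)\,(n-k)!\,\nu_{n-k}(B)$. It follows that
$\nu_n(AB)\le\sum_{k=0}^n\nu_k(A)\nu_{n-k}(B)$, and therefore
\begin{equation}
|AB|_N\le|A|_N\,|B|_N.
\label{product}
\end{equation}

{\sl One field.} By \eqref{local},
$$
D_sa^\ast(f)=\tau_H^{-s}\big(\ii[W,a^\ast(\e^{\ii sh}f)]\big)
=\ii\sum_{x\in\cS}\langle\delta_x|\e^{\ii sh}f\rangle\,\tau_H^{-s}(P_x).
$$
Parametrize $\Delta_{n+1}$ by $(s,s+u_1,\ldots,s+u_n)$ with $s\ge0$ and $u\in\Delta_n$. Since
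$D_{s+u_i}\circ\tau_H^{-s}=\tau_H^{-s}\circ D_{u_i}$ and $\tau_H^{-s}$ is isometric,
$$
\nu_{n+1}(a^\ast(f))\le\sum_{x\in\cS}\nu_n(P_x)\int_0^\infty|\langle\delta_x|\e^{\ii sh}f\rangle|\,\dd s.
$$
Multiplying by $\bar\xi^{\,n+1}$ and summing over $0\le n\le N$, we get
\begin{equation}
|a^\#(f)|_{N+1}\le\|f\|+\bar\xi\,\ell(f)\max_{x\in\cS}|P_x|_N.
\label{field}
\end{equation}

{\sl Induction.} We claim that $|a_x^\#|_N\le2$ for all $x\in\cS$ and all $N$. For $N=0$ the left-hand
side is $1$. If the claim holds for $N$, then $|P_x|_N\le p$ by \eqref{product} and \eqref{threshold},
and \eqref{field} gives
$$
|a_x^\#|_{N+1}\le1+\bar\xi Lp=2.
$$
This proves the claim. Now \eqref{field} shows that $|a^\#(f)|_N\le\|f\|+\ell(f)/L$ for all $N$. The
right-hand side is finite for $f\in\cD$, and \eqref{product} gives a bound uniform in $N$ for every
polynomial in these operators.
\end{proof}

The last lemma is the standard mixing property of quasi-free states (see, e.g., \cite{AJPP1}). We
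include its proof.

\begin{lemma}\label{mixing}
Let $u_t$ be unitary operators on $\fh_\cR$ which commute with $\varrho|_{\fh_\cR}$ and tend weakly to
zero as $t\to\infty$. Then $\langle\gamma_{u_t}(B)\rangle\to\langle B\rangle_\cR$ for every normal state
$\st$ and every $B\in\CAR(\fh_\cR)$.
\end{lemma}

\begin{proof}
Since the GNS vector is cyclic, a normal state is a norm limit of convex combinations of states
$\langle C^\ast\,\cdot\,C\rangle_\cR$, with $C$ a polynomial in the $a^\#(f)$. So it suffices to show that
$$
\langle M\gamma_{u_t}(B)M'\rangle_\cR\to\langle MM'\rangle_\cR\langle B\rangle_\cR
$$
when $M$, $M'$ and $B$ are monomials. Apply Wick's rule to the left-hand side. The contraction of a
factor $a^\#(u_tg)$ with a factor of $M$ or $M'$ tends to zero, because $u_tg\to0$ weakly. If $B$ is odd,
every pairing contains such a contraction, and $\langle B\rangle_\cR=0$. If $B$ is even, the pairings
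without one add up to
$\langle MM'\rangle_\cR\langle\gamma_{u_t}(B)\rangle_\cR=\langle MM'\rangle_\cR\langle B\rangle_\cR$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The elements on which a family of isometric $\ast$-morphisms converges form a closed $\ast$-subalgebra,
and the limit is an isometric $\ast$-morphism on it. Hence convergence need only be checked on
generators.

\medskip
\noindent{\bf Part (1).} Lemma~\ref{dyson} is the estimate \eqref{goal} for $|\xi|\le\bar\xi$ and
$A\in\cA$. By dominated convergence we may let $t\to\infty$ in \eqref{series}. Thus
$\eta_\infty(A)=\lim_{t\to\infty}\eta_t(A)$ exists for $A\in\cA$, and hence for all $A\in\CAR(\fh)$.

For finitely supported $f$, the derivative of $\e^{-\ii th_\rD}\e^{\ii th}f$ has norm
$\|h_\rT\e^{\ii th}f\|$, which is integrable by Lemma~\ref{decay}. So $\omega$ exists and is an isometry.
Its range lies in $\fh_\cR$, because $\|1_\cS\omega f\|=\lim_{t\to\infty}\|1_\cS\e^{\ii th}f\|=0$. It
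follows that $\tau_\rD^{-t}\circ\tau_H^t$ converges pointwise to $\gamma_\omega$. Writing
$\tau_\rD^{-t}\circ\tau_K^t=(\tau_\rD^{-t}\circ\tau_H^t)\circ\eta_t$, we see that
$$
\varsigma=\gamma_\omega\circ\eta_\infty
$$
exists and is an isometric $\ast$-morphism of $\CAR(\fh)$ into $\CAR(\fh_\cR)$.

To see that it is onto, let $g\in\fh_\cR$ be finitely supported. We have $K-H_\rD=H_\rT+\xi W$, and $W$
commutes with $a^\ast(\e^{\ii sh_\cR}g)$. Therefore
\begin{equation}
B_t:=\tau_K^{-t}\circ\tau_\rD^t(a^\ast(g))
=a^\ast(g)-\ii\int_0^t\tau_K^{-s}\big(a^\ast(h_\rT\e^{\ii sh_\cR}g)\big)\,\dd s.
\label{cook}
\end{equation}
By Lemma~\ref{decay} the norm of the integrand is integrable, so $B_t$ has a limit $B\in\CAR(\fh)$. Since
$\|\tau_\rD^{-t}\circ\tau_K^t(B)-a^\ast(g)\|=\|B-B_t\|\to0$, we have $\varsigma(B)=a^\ast(g)$. The range
of $\varsigma$ is a closed $\ast$-algebra containing all these $a^\ast(g)$, so it equals $\CAR(\fh_\cR)$.

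\medskip
\noindent{\bf Part (2).} By Part (1), $\|\tau_K^t(A)-\tau_\cR^t(\varsigma(A))\|\to0$. Apply
Lemma~\ref{mixing} with $u_t=\e^{\ii th_\cR}$ and $B=\varsigma(A)$. The limit state is gauge-invariant,
since the states $\langle\tau_K^t(\,\cdot\,)\rangle_\cR$ are.

\medskip
\noindent{\bf Part (3).} We have already proved \eqref{goal}. The definition of $\omega$ gives
$\omega\e^{\ii th}=\e^{\ii th_\cR}\omega$, so that
$\gamma_\omega\circ\tau_H^t=\tau_\cR^t\circ\gamma_\omega$. Applying $\gamma_\omega$ to \eqref{series} at
$t=\infty$, we obtain for $A\in\cA$
\begin{equation}
\varsigma(A)=A_\omega+\sum_{n=1}^\infty\xi^n\int_{\Delta_n}
\ii[\tau_\cR^{-s_n}(W_\omega),\ii[\cdots,\ii[\tau_\cR^{-s_1}(W_\omega),A_\omega]\cdots]]\,\dd s.
\label{sigma}
\end{equation}
The norm of the $n$-th integrand has integral $\nu_n(A)$. Taking the expectation in $\st_\cR$ gives
\eqref{ness}, with $\|C_n(A_\omega;\,\cdot\,)\|_{L^1(\Delta_n)}\le\nu_n(A)$. Lemma~\ref{dyson} now gives
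the integrability of $C_n$ and the absolute convergence of \eqref{ness}.\qed

\subsection{Proof of Theorem \ref{adiabatic}}

We first move the time dependence of the bias into the tunneling term. Put
$$
\theta_t(s)=\int_0^s(\chi_2(u/t)-1)\,\dd u,\qquad\widetilde U_t(s)=U_t(s)\e^{\ii\theta_t(s)V}.
$$
Since $V$ commutes with $H_\rD$ and $W$,
$$
\partial_s\widetilde U_t(s)=-\ii\widetilde U_t(s)\big(H_\rD+\xi W+\dd\Gamma(k_t(s))\big),\qquad
k_t(s)=\sum_{j=1}^md_j\left(z_j|\delta_{0_j}\rangle\langle\phi_j|
+\bar z_j|\phi_j\rangle\langle\delta_{0_j}|\right),
$$
where $z_j=\chi_1(s/t)\e^{-\ii v_j\theta_t(s)}$. We have $|z_j|\le1$, and $z_j\to1$ as $t\to\infty$,
uniformly for bounded $s$. Since $\|\dd\Gamma(k_t(s))-H_\rT\|\le2\sum_j|d_j||z_j-1|$, Duhamel's formula
shows that $\widetilde U_t(s)\to\e^{-\ii sK}$ in norm for each $s$.

For finitely supported $g\in\fh_\cR$, the analogue of \eqref{cook} is
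$$
\widetilde U_t(t)\,\tau_\cR^t(a^\ast(g))\,\widetilde U_t(t)^\ast
=a^\ast(g)-\ii\int_0^t\widetilde U_t(s)\,a^\ast\big(k_t(s)\e^{\ii sh_\cR}g\big)\,\widetilde U_t(s)^\ast\,\dd s.
$$
The integrand converges to that of \eqref{cook}, and its norm is at most the integrable function
$\sum_j|d_j||\langle\delta_{0_j}|\e^{\ii sh_\cR}g\rangle|$. So the left-hand side tends to
$\varsigma^{-1}(a^\ast(g))$, and hence
$\widetilde U_t(t)\tau_\cR^t(B)\widetilde U_t(t)^\ast\to\varsigma^{-1}(B)$ for all $B\in\CAR(\fh_\cR)$.
For $B=\varsigma(A)$ this says that
$$
\left\|U_t(t)^\ast A\,U_t(t)-\gamma_{u_t}(\varsigma(A))\right\|\to0,\qquad
u_t=\e^{\ii\theta_t(t)v_\cR}\e^{\ii th_\cR}.
$$
On each lead $u_t$ differs from $\e^{\ii th_\cR}$ by a phase, so Lemma~\ref{mixing} applies and completes
the proof.\qed

\section{Conclusions and open problems}\label{conclusions}

The convergence of the Dyson series at infinite time rests on the two inequalities \eqref{product} and
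\eqref{field}. They use only that $W$ is an even polynomial in the fields of finitely many modes, and
that the free propagator between these modes is integrable in time. The particular form of the leads
enters only through Lemma~\ref{decay}. That lemma is weaker than the weighted $t^{-3/2}$ estimates of
\cite{CMP}, but it suffices for both theorems. We have not revisited the further results of \cite{CMP}
on entropy production, on the regularity of the Green--Keldysh functions, or on the Hartree--Fock
approximation.

The argument does not address the two problems of bound states and of strong interaction raised in
\cite{CMP}. If $h$ has an eigenvector which does not vanish on the sample, then $L=\infty$ and the
induction in Lemma~\ref{dyson} fails. Moreover, the seminorms $|\cdot|_N$ do not see the sign of $W$, so
they cannot take advantage of a repulsive interaction.

\end{document}
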